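\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb S}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\Ds{(-\Delta)^{s}}
\def\D{\mathcal D^s}
\def\Ls{\mathcal L_s}
\def\K{\mathcal K}
\def\sstar{{2^*_s}}
\def\irn{\int_{\R^n}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Rigidity for the fractional Hardy--Sobolev equation\\ with a repulsive potential, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every positive solution to $\Ds u+\lambda|x|^{-2s}u=|x|^{-bq}u^{q-1}$ in $\R^n\setminus\{0\}$ is radial if $\lambda\le H_s(\sstar-q)/(q-2)$, where $H_s$ is the Hardy constant. Neither minimality nor finite energy is assumed. This proves a conjecture of Musina and Nazarov. In terms of $H_s+\lambda$, the bound is optimal up to the factor $1+1/(n-2s)$. It is exactly optimal for the Caffarelli--Gidas--Spruck estimate at an isolated singularity, which we also prove.
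\end{abstract}

\noindent{\small {\bf 2020 Mathematics Subject Classification:} 35R11; 35B06; 35B53; 35A23.}

\section{Introduction}

This paper deals with the nonlocal equation
\begin{equation*}\tag{$\mathcal P_\lambda$}\label{P}
\Ds u+\lambda|x|^{-2s}u=|x|^{-bq}u^{q-1},\qquad u\ge0 .
\end{equation*}
Throughout, $n\ge2$, $s\in(0,1)$ and
$$
2<q<\sstar:=\frac{2n}{n-2s},\qquad \frac nq-b=\frac n2-s,\qquad
\lambda>-H_s,
$$
where $H_s=4^s\,\Gamma^2(\frac{n+2s}4)/\Gamma^2(\frac{n-2s}4)$ is the fractional Hardy constant \cite{He}. Equation (\ref{P}) is the Euler--Lagrange equation for
$$
S^\lambda_q=\inf_{u\in\D\setminus\{0\}}\frac{\|u\|_{\D}^2+\lambda\||x|^{-s}u\|_2^2}{\||x|^{-b}u\|_q^2}.
$$
This infimum is attained \cite{MN_SB,ADG}. Up to a normalization, it is also the best constant in the fractional Caffarelli--Kohn--Nirenberg inequality, see \cite{ADG,DGK}.

By a {\em solution to (\ref{P}) in an open set} $\Omega\subset\R^n\setminus\{0\}$ we mean a function $u\ge0$ on $\R^n$ that is locally bounded in $\Omega$, belongs to
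$$
\Ls=\Big\{u\ :\ \irn |u(x)|(1+|x|)^{-n-2s}\,dx<\infty\Big\},
$$
and satisfies the equation in the sense of distributions in $\Omega$. The condition $u\in\Ls$ is the one that gives a meaning to $\Ds u$. Nonnegative weak solutions in $\D$ are solutions in $\R^n\setminus\{0\}$, and so are singular solutions of infinite energy.

The basic question on (\ref{P}) is whether its solutions are radial. For $\lambda\le0$, rearrangements and moving planes are available, see \cite{DMPS,MN}. For $\lambda>0$ the potential has the wrong monotonicity for both methods, and minimizers are in fact not radial if $\lambda$ is large \cite{MN_SB,ADG}. In the local case $s=1$ the question was settled by Dolbeault, Esteban and Loss \cite{DEL}: positive solutions of finite energy are radial up to the threshold found by Felli and Schneider \cite{FS}. Their proof uses a nonlinear flow and the explicit form of the radial solution, and neither is at hand for $s<1$.

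For $s<1$ and $\lambda>0$, the symmetry results in the literature concern minimizers and are perturbative. Musina and Nazarov \cite[Theorem 1.3]{MN} treated small $\lambda$, while De Nitti, Glaudo and K\"onig \cite[Theorem 1.5]{DGK} treated $q$ close to $2$. At the end of \cite[Section 5]{MN} it is conjectured that, for some $\lambda_0>0$, {\em all} nonnegative solutions in $\D$ are radial whenever $\lambda\le\lambda_0$.

Our main result proves this conjecture, with an explicit constant and without the energy assumption. We put
$$
\lambda_R:=\frac{\sstar-q}{q-2}\,H_s .
$$

\begin{Theorem}[Rigidity]\label{T:rigidity}
If $\lambda\le\lambda_R$, then every solution to (\ref{P}) in $\R^n\setminus\{0\}$ is radially symmetric about the origin.
\end{Theorem}

Since $\lambda_R\to\infty$ as $q\to2$, Theorem \ref{T:rigidity} contains both results on minimizers quoted above. Its proof, given in Section \ref{S:rigidity}, is short. We do not move planes for $u$, but for
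$$
u+c\,|x|^{-\frac{n-2s}2}.
$$
For a suitable $c>0$ the equation for this function has the right monotonicity. The added term also keeps the comparison away from the origin and from infinity, which is why nothing has to be assumed there.

The next result, proved in Section \ref{S:breaking}, shows that there is little room beyond $\lambda_R$. Let $\widehat H_s$ be the Hardy constant in dimension $n+2$, and define $\lambda_B$ by
$$
(q-2)(H_s+\lambda_B)=\widehat H_s-H_s .
$$

\begin{Theorem}[Symmetry breaking]\label{T:breaking}
If $\lambda\ge\lambda_B$, then no minimizer for $S_q^\lambda$ is radial. Moreover,
\begin{equation}\label{eq:window}
1<\frac{H_s+\lambda_B}{H_s+\lambda_R}\le1+\frac1{n-2s}.
\end{equation}
\end{Theorem}

Thus the value of $H_s+\lambda$ at which non-radial solutions appear is determined up to a factor that tends to $1$ as $n\to\infty$, uniformly in $s$ and $q$. We do not determine it exactly. For comparison, at $s=1$ our condition would read $H_1+\lambda\le\frac{n-2}{q-2}$, and the sharp one in \cite{DEL} is $H_1+\lambda\le\frac{4(n-1)}{q^2-4}$.

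We turn to the linearized problem
\begin{equation*}\tag{$\mathcal L_\lambda$}\label{L}
\Ds\f+\lambda|x|^{-2s}\f=(q-1)|x|^{-bq}u^{q-2}\f,\qquad \f\in\D .
\end{equation*}
Non-radial solutions to (\ref{L}) were excluded in \cite{MN} for $\lambda=0$ and in \cite{DGK} for $\lambda\le0$. In Section \ref{S:linear} we exclude them in the whole range of Theorem \ref{T:rigidity}.

\begin{Theorem}[Nondegeneracy in non-radial directions]\label{T:nondeg}
Let $\lambda\le\lambda_R$ and let $u\in\D$ be a positive solution to (\ref{P}). Then every solution to (\ref{L}) is radial.
\end{Theorem}

The radial class is studied in \cite[Theorems 1.5, 1.6 and Remark 1.7]{ADG}. There, positive radial solutions of finite energy are shown to be nondegenerate within that class and, for $n\ge3$, unique up to dilations. Together with these results, which we do not use, Theorems \ref{T:rigidity} and \ref{T:nondeg} extend the uniqueness and nondegeneracy theorems of \cite{MN} from $\lambda=0$ to $\lambda\le\lambda_R$, for $n\ge3$.

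The method also applies near an isolated singularity. In Section \ref{S:local} we obtain a counterpart of the asymptotic symmetry theorem of Caffarelli, Gidas and Spruck \cite{CGS}, whose fractional version for $\lambda=0$, $q=\sstar$ is in \cite{CJSX}. For this result the constant $\lambda_R$ is sharp.

\begin{Theorem}[Isolated singularities]\label{T:local}
~
\begin{itemize}
\item[$i)$] If $\lambda\le\lambda_R$, there is $C=C(n,s,q,\lambda)$ such that every solution to (\ref{P}) in $B_1\setminus\{0\}$ satisfies
\begin{equation}\label{eq:CGS}
|u(x)-u(\tilde x)|\le C|x|^{1-\frac{n-2s}2}\qquad\text{for }\ 0<|x|=|\tilde x|\le\tfrac12 .
\end{equation}
\item[$ii)$] If $\lambda_R<\lambda<\lambda_B$, there is a solution in $B_1\setminus\{0\}$ that satisfies (\ref{eq:CGS}) for no constant $C$.
\end{itemize}
\end{Theorem}

Finally, the proof of Theorem \ref{T:rigidity} covers the weights of the Hardy--Sobolev--Maz'ya inequality, for which we refer to \cite{GM,Ma}. Write $x=(x',x'')\in\R^m\times\R^{n-m}$. Solutions in $\{x'\ne0\}$ are defined as above.

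\begin{Theorem}[Cylindrical weights]\label{T:cyl}
Let $\frac n2+s<m<n$ and
$$
0\le\lambda\le\frac{\sstar-q}{q-2}\,K_m,\qquad
K_m:=4^s\,\frac{\Gamma(\frac{n+2s}4)\,\Gamma(\frac{2m-n+2s}4)}{\Gamma(\frac{n-2s}4)\,\Gamma(\frac{2m-n-2s}4)} .
$$
Then every nonnegative solution to $\Ds u+\lambda|x'|^{-2s}u=|x'|^{-bq}u^{q-1}$ in $\{x'\neq0\}$ is radial in $x'$.
\end{Theorem}

{\small
\paragraph{Notation.} We use the abbreviations
$$
k=\frac{n-2s}2,\qquad p=\sstar-1,\qquad\text{so that}\qquad kp=k+2s=n-k,\qquad bq=n-kq .
$$
If $u\in\Ls$ is of class ${\cal C}^2$ near $x$, then
$$
\Ds u(x)=C_{n,s}\,{\rm P.V.}\irn\frac{u(x)-u(z)}{|x-z|^{n+2s}}\,dz .
$$
The space $\D$ is the completion of ${\cal C}_0^\infty(\R^n)$ in the norm $\|u\|_{\D}=\|(-\Delta)^{s/2}u\|_2$. For $\rho\ge0$ we set $\Sigma_\rho=\{y\in\R^n: y_1>\rho\}$ and $y^\rho=(2\rho-y_1,y_2,\dots,y_n)$. The letter $C$ denotes positive constants that may change from line to line.
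}

\section{Preliminaries on invariances and a priori bounds}\label{S:prelim}

Let $Y$ be a spherical harmonic of degree $\ell$, and let $|{\rm Re}\,\zeta|<k+2s$. For $x\ne0$ we have
\begin{equation}\label{eq:symbol}
\begin{gathered}
\Ds\big(|x|^{\zeta-k}Y(\tfrac x{|x|})\big)=\Theta_\ell(\zeta)\,|x|^{\zeta-k-2s}Y(\tfrac x{|x|}),\\
\Theta_\ell(\zeta)=4^s\,\frac{\Gamma(\frac{k+2s+\ell-\zeta}2)\,\Gamma(\frac{k+2s+\ell+\zeta}2)}{\Gamma(\frac{k+\ell-\zeta}2)\,\Gamma(\frac{k+\ell+\zeta}2)} .
\end{gathered}
\end{equation}
For imaginary $\zeta$ see \cite{DG} or \cite[Section 2]{ADG}; both sides are holomorphic in the strip. In particular,
\begin{equation}\label{eq:values}
\Theta_0(0)=H_s,\qquad \Theta_1(0)=\widehat H_s,\qquad \Theta_1(1)=pH_s .
\end{equation}
Put $h_0(x)=|x|^{-k}$ and $f(v)=v^{q-1}-\lambda v$. Then $\Ds h_0=H_sh_0^p$, and (\ref{P}) takes the form
\begin{equation}\label{eq:f}
\Ds u=h_0^p\,f(v),\qquad v:=u/h_0 .
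\end{equation}
It is invariant under orthogonal maps and under the dilations $u\mapsto r^ku(r\,\cdot)$.

For a unit vector $e$, consider the inversion and the Kelvin transform
$$
I(y)=e+\frac{y-e}{|y-e|^2},\qquad \K u(y)=|y-e|^{-2k}u(I(y)).
$$
It is well known (see \cite{FW,CLL}) that $\K$ preserves $\Ls$, that it is an isometry of $\D$, and that
\begin{equation}\label{eq:Kelvin}
\Ds\K u(y)=|y-e|^{-2kp}\,(\Ds u)(I(y))
\end{equation}
if $u\in\Ls$ is smooth near $I(y)$. Since $|I(y)|=|y|/|y-e|$, we have
\begin{equation}\label{eq:h}
\K h_0(y)=\big(|y|\,|y-e|\big)^{-k}.
\end{equation}

We need the interior regularity theory in \cite[Section 2]{Sil}, localized by a cut-off. Let $u\in\Ls\cap L^\infty(B_2)$ solve $\Ds u=g$ in $B_2$. If $g$ is bounded, then $u\in{\cal C}^\alpha(B_1)$ for $\alpha<2s$. If $g\in{\cal C}^\alpha(B_2)$ and $\alpha,\alpha+2s\notin\mathbb N$, then $u\in{\cal C}^{\alpha+2s}(B_1)$. Both inclusions come with estimates.

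It follows that a solution to (\ref{P}) in $\Omega$ satisfies the equation pointwise. If it vanishes at a point of $\Omega$, the integral formula for $\Ds$ shows that it vanishes almost everywhere. Otherwise it is positive in $\Omega$, hence smooth there. A weak solution $u\in\D$ is locally bounded away from the origin by the bootstrap in \cite[Section 2]{MN}, because $u^{q-2}\in L^r$ with $r=\sstar/(q-2)>n/(2s)$.

The next bound is used only in Sections \ref{S:linear} and \ref{S:local}. The proof is the doubling argument of \cite{PQS}; the r\^ole of the tail in such limits was pointed out in \cite{DJXY}.

\begin{Lemma}\label{L:bound}
There is $M_0=M_0(n,s,q,\lambda)$ such that $u(x)\le M_0|x|^{-k}$ whenever $x\ne0$ and $u$ solves (\ref{P}) in $B_{|x|/2}(x)$.
\end{Lemma}

\proof
By invariance we can take $x=e$, a fixed unit vector. Suppose that $u_j(e)\to\infty$ for a sequence of solutions. Put $\nu=2s/(q-2)$ and $d(x)=\frac14-|x-e|$, and let $x_j$ maximize $d^\nu u_j$ on $\overline{B_{1/4}(e)}$. Then
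$$
\eps_j:=u_j(x_j)^{-1/\nu}\to0,\qquad R_j:=d(x_j)/(2\eps_j)\to\infty ,
$$
and $\tilde w_j(y)=u_j(x_j+\eps_jy)/u_j(x_j)$ does not exceed $2^\nu$ in $B_{R_j}$. Let $w_j$ equal $\tilde w_j$ in $B_{R_j}$ and $0$ elsewhere. In $B_{R_j}$ we have
$$
\Ds w_j=|x_j+\eps_jy|^{-bq}w_j^{q-1}+O(\eps_j^{2s})+T_j,\qquad
T_j(y)=C_{n,s}\!\!\int\limits_{|z|>R_j}\!\!\frac{\tilde w_j(z)\,dz}{|y-z|^{n+2s}} .
$$
Notice that $T_j(y)=(1+o(1))T_j(0)\ge0$ locally uniformly. We test the equation with $\chi(\cdot/L)$, where $0\le\chi\in{\cal C}_0^\infty(\R^n)$ is a fixed bump function. This gives $\limsup T_j(0)\le CL^{-2s}$ for every $L>0$, so $T_j\to0$ locally uniformly.

By the H\"older estimates, a subsequence of $(w_j)$ converges locally uniformly to a bounded $w\ge0$ such that $w(0)=1$ and $\Ds w=\kappa w^{q-1}$ in $\R^n$, for a constant $\kappa>0$. As above, $w$ is positive and smooth. But for $1<q-1<p$ this equation has no positive smooth solution in $\Ls$, see \cite{CLL}.
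\QED

\section{The shifted equation and proofs of Theorems \ref{T:rigidity} and \ref{T:cyl}}\label{S:rigidity}

The method of moving planes handles a nonlinearity $F$ when $\tau^{-p}F(\tau)$ is decreasing, see for instance \cite{BL}. For $\lambda>0$, the function $f$ in (\ref{eq:f}) violates this condition near zero. The following identity shows that a shift restores it.

\begin{Lemma}\label{L:shift}
Let $H>0$ and $-H<\lambda\le\frac{\sstar-q}{q-2}H$. Put
$$
a=(H+\lambda)^{\frac1{q-2}},\qquad c=\frac{\sstar-q}{q-1}\,a,\qquad F(\tau)=f(\tau-c)+cH\quad\text{for }\tau\ge c,
$$
and $g(\tau)=pF(\tau)-\tau F'(\tau)$. Then, with $v=\tau-c$ and $\delta=(\sstar-q)H-(q-2)\lambda\ge0$,
\begin{equation}\label{eq:key}
g(\tau)=(\sstar-q)\big(v^{q-2}-a^{q-2}\big)(v-a)+\delta\tau .
\end{equation}
In particular $g\ge0$, with strict inequality for $v\ne a$. Hence $\tau^{-p}F(\tau)$ is strictly decreasing on $[c,\infty)$.
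\end{Lemma}

\proof
From the definition of $F$,
$$
g=(\sstar-q)v^{q-1}-(q-1)c\,v^{q-2}-(\sstar-2)\lambda v+c\,(pH+\lambda).
$$
We compare with the right-hand side of (\ref{eq:key}). The coefficients of $v^{q-1}$ agree, and so do those of $v^{q-2}$, because $(q-1)c=(\sstar-q)a$. The coefficient of $v$ in (\ref{eq:key}) is
$$
-(\sstar-q)(H+\lambda)+\delta=-(\sstar-2)\lambda ,
$$
and the constant term is
$$
(\sstar-q)a(H+\lambda)+\delta c=c\big((q-1)(H+\lambda)+\delta\big)=c\,(pH+\lambda).
$$
The last claim follows from $(\tau^{-p}F)'=-\tau^{-p-1}g$.
\QED

We state the moving plane argument in a form that serves all our applications. Estimate (\ref{eq:min}) below comes from the direct method of Chen, Li and Li \cite{CLL}.

\begin{Lemma}\label{L:planes}
Let $c>0$, and let $F\in{\cal C}^1([c,\infty))$ be such that $\tau^{-p}F(\tau)$ is strictly decreasing. Let $h:\R^n\to(0,\infty]$ be continuous, even in $y_1$, strictly decreasing in $|y_1|$, and $O(|y|^{-2k})$ at infinity. Let $Z$ be a compact set containing $\{h=\infty\}$. Assume that $U\in\Ls$ satisfies $U\ge ch$ in $\R^n$, is smooth outside $Z$, and solves
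\begin{equation}\label{eq:U}
\Ds U=h^pF(U/h)\qquad\text{in }\R^n\setminus Z .
\end{equation}
If $\rho_0>0$ is such that
\begin{equation}\label{eq:hyp}
Z\subset\{y_1<\rho_0\},\qquad M:=\sup_{\Sigma_{\rho_0}}\frac Uh<\infty,\qquad \sup_{\Sigma_{\rho_0}}U<c\,\min_Zh ,
\end{equation}
then $U(y^\rho)\ge U(y)$ for all $\rho\ge\rho_0$ and $y\in\Sigma_\rho$.
\end{Lemma}

\proof
For $\rho\ge\rho_0$ put $w_\rho(y)=U(y^\rho)-U(y)$. The open set
$$
\mathcal N=\Big\{ch>\sup_{\Sigma_{\rho_0}}U\Big\}
$$
contains $Z$. If $y\in\Sigma_\rho$ and $y^\rho\in\mathcal N$, then $w_\rho(y)>0$.

\medskip\noindent{\em Step 1.} Let $y\in\Sigma_\rho$ and $w_\rho(y)\le0$. Then $y,y^\rho\notin Z$. Since $h(y^\rho)>h(y)$, we have
$$
c\le\frac{U(y^\rho)}{h(y^\rho)}<\theta:=\frac{U(y^\rho)}{h(y)}\le\frac{U(y)}{h(y)}\le M .
$$
By (\ref{eq:U}) and the monotonicity of $\tau^{-p}F(\tau)$,
$$
(\Ds U)(y^\rho)>U(y^\rho)^p\,\theta^{-p}F(\theta)=h(y)^pF(\theta).
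$$
Therefore, with $L=\max_{[c,M]}|F'|$,
\begin{equation}\label{eq:lower}
\Ds w_\rho(y)>h(y)^p\Big(F(\theta)-F\Big(\frac{U(y)}{h(y)}\Big)\Big)\ge L\,h(y)^{p-1}w_\rho(y).
\end{equation}

\medskip\noindent{\em Step 2.} Assume in addition that $y$ minimizes $w_\rho$ over $\Sigma_\rho$. Since $w_\rho(z^\rho)=-w_\rho(z)$,
\begin{equation}\label{eq:min}
\begin{aligned}
\Ds w_\rho(y)&=C_{n,s}\,{\rm P.V.}\!\int_{\Sigma_\rho}\!\big(w_\rho(y)-w_\rho(z)\big)\Big(\frac1{|y-z|^{n+2s}}-\frac1{|y-z^\rho|^{n+2s}}\Big)dz\\
&\quad+2C_{n,s}\,w_\rho(y)\int_{\Sigma_\rho}\frac{dz}{|y-z^\rho|^{n+2s}}\ \le\ \kappa\,\frac{w_\rho(y)}{(y_1-\rho)^{2s}},
\end{aligned}
\end{equation}
where $\kappa=\kappa(n,s)>0$. Comparison with (\ref{eq:lower}) shows that
\begin{equation}\label{eq:strict}
w_\rho(y)<0
\end{equation}
and that $\kappa(y_1-\rho)^{-2s}<Lh(y)^{p-1}$. In $\Sigma_{\rho_0}$ we have $h^{p-1}\le C(1+|y|)^{-4s}$. Hence
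\begin{equation}\label{eq:compact}
(1+|y|)^2\le C_1\,(y_1-\rho),
\end{equation}
with $C_1$ independent of $\rho\ge\rho_0$. In particular, $\rho<|y|\le C_1$ and $y_1-\rho\ge1/C_1$.

\medskip\noindent{\em Step 3.} Let $\mathcal B$ be the set of $\rho\ge\rho_0$ such that $\inf_{\Sigma_\rho}w_\rho<0$. For $\rho\in\mathcal B$ this infimum is attained in $\Sigma_\rho$. Indeed, $w_\rho$ is continuous on the closed set $\{y\in\overline{\Sigma_\rho}:y^\rho\notin\mathcal N\}$, it vanishes on $\partial\Sigma_\rho$, and $w_\rho\ge-Mh\to0$ at infinity.

By continuity at a minimum point, $\mathcal B$ is relatively open in $[\rho_0,\infty)$. By (\ref{eq:compact}), it is bounded. To see that it is closed, let $\mathcal B\ni\rho_j\to\rho$. By (\ref{eq:compact}), a subsequence of the corresponding minimum points converges to some $y\in\Sigma_\rho$. We have $y^\rho\notin\mathcal N$, and therefore $w_\rho(y)\le0$. If $\rho\notin\mathcal B$, then $y$ minimizes $w_\rho$ and $w_\rho(y)=0$, against (\ref{eq:strict}). Since $[\rho_0,\infty)$ is connected and unbounded, $\mathcal B$ is empty.
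\QED

\noindent{\bf Proof of Theorem \ref{T:rigidity}.}
Take $c$ and $F$ from Lemma \ref{L:shift} with $H=H_s$. By (\ref{eq:f}),
$$
\Ds(u+ch_0)=h_0^p\big(f(v)+cH_s\big)=h_0^p\,F(v+c)\qquad\text{in }\R^n\setminus\{0\}.
$$
As in \cite{CGS}, we send a regular point to infinity. Choose $e=e_n$ and put
\begin{equation}\label{eq:Uh}
h=\K h_0,\qquad U=\K(u+ch_0)=h\cdot(v\circ I+c),\qquad Z=\{0,e\}.
\end{equation}
By (\ref{eq:Kelvin}), $U$ solves (\ref{eq:U}). By (\ref{eq:h}), the function $h$ is as in Lemma \ref{L:planes}, and $h=\infty$ on $Z$.

Let $\rho_0>0$ be arbitrary. The image $I(\Sigma_{\rho_0})$ is a ball whose closure lies in $\{x_1>0\}\cup\{e\}$, so $v$ is bounded on it. Thus (\ref{eq:hyp}) holds, and Lemma \ref{L:planes} gives
\begin{equation}\label{eq:mono}
U(y^\rho)\ge U(y)\qquad\text{for all }\rho>0,\ y\in\Sigma_\rho .
\end{equation}
Letting $\rho\to0$, we obtain $U(y^0)\ge U(y)$ in $\Sigma_0$. The inversion $I$ commutes with the reflection $y\mapsto y^0$, it preserves $\Sigma_0$, and $h$ is even in $y_1$. Hence $u(x^0)\ge u(x)$ whenever $x_1>0$.

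The same is true for $u\circ O$, for any orthogonal map $O$. Therefore $u$ is symmetric about every hyperplane through the origin, that is, $u$ is radial.
\QED

\noindent{\bf Proof of Theorem \ref{T:cyl}.}
Now we let $h_0=|x'|^{-k}$. Formula (\ref{eq:symbol}) in dimension $m$ gives $\Ds h_0=K_mh_0^p$, and $K_m>0$ because $m>\frac n2+s$. The equation again has the form (\ref{eq:f}), and we use Lemma \ref{L:shift} with $H=K_m$.

Since $m\ge2$, the point $e=e_m$ lies in $\{x_1=0\}$. We have $h:=\K h_0=D^{-k/2}$, where
$$
D(y)=y_1^2+\dots+y_{m-1}^2+\big(|y-e|^2+y_m-1\big)^2 .
$$
The derivative of $D$ with respect to $y_1^2$ is
$$
1+2\big(|y-e|^2+y_m-1\big)\ge1+2(y_m-1)^2+2(y_m-1)\ge\tfrac12 ,
$$
and $D(y)\sim|y|^4$ at infinity. So $h$ is as in Lemma \ref{L:planes}, and $Z=\{D=0\}$ is a compact subset of $\{y_1=0\}$. The rest of the previous proof applies, with $O$ acting on the variable $x'$.
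\QED

\section{Proof of Theorem \ref{T:breaking}}\label{S:breaking}

We test the second variation with first spherical harmonics, as is usual in symmetry breaking results (compare \cite{FS,MN_SB}), and keep track of the constant.

Let $u$ be a radial minimizer. Since minimizers do not change sign, we may assume that $u$ is positive and solves (\ref{P}). Write $\omega(x)=x/|x|$. From the identity
$$
\sum_{j=1}^n\big((u\omega_j)(x)-(u\omega_j)(z)\big)^2=\big(u(x)-u(z)\big)^2+2u(x)u(z)\big(1-\omega(x)\cdot\omega(z)\big)
$$
and the inequality $2u(x)u(z)\le u(x)^2\frac{h_0(z)}{h_0(x)}+u(z)^2\frac{h_0(x)}{h_0(z)}$, we obtain
$$
\sum_{j=1}^n\|u\omega_j\|_{\D}^2-\|u\|^2_{\D}\le\irn\frac{u(x)^2}{h_0(x)}\Big(C_{n,s}\irn\frac{h_0(z)(1-\omega(x)\cdot\omega(z))}{|x-z|^{n+2s}}\,dz\Big)dx .
$$
By (\ref{eq:symbol}) and (\ref{eq:values}), the expression in parentheses equals
$$
\sum_{j=1}^n\omega_j\Ds(h_0\omega_j)-\Ds h_0=(\widehat H_s-H_s)|x|^{-2s}h_0 .
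$$
In particular $u\omega_j\in\D$. Since $\irn|x|^{-bq}u^{q}\omega_j\,dx=0$, minimality gives
$$
\|u\omega_j\|^2_{\D}+\lambda\irn|x|^{-2s}u^2\omega_j^2\,dx\ge(q-1)\irn|x|^{-bq}u^q\omega_j^2\,dx .
$$
We sum over $j$ and use the equation for $u$. This yields
$$
(q-2)\Big(\|u\|_{\D}^2+\lambda\irn|x|^{-2s}u^2\,dx\Big)\le(\widehat H_s-H_s)\irn|x|^{-2s}u^2\,dx .
$$
The Hardy inequality is strict for $u\ne0$, see \cite{FLS}. Thus $(q-2)(H_s+\lambda)<\widehat H_s-H_s$, that is, $\lambda<\lambda_B$. This proves the first claim.

For $\lambda=\lambda_R$ a minimizer exists, and it is radial by Theorem \ref{T:rigidity}. Hence $\lambda_R<\lambda_B$.

It remains to prove the upper bound in (\ref{eq:window}). Put $G(t)=\Gamma^2(t+\frac12)/\Gamma^2(t)$, so that $\widehat H_s/H_s=G(\frac k2+s)/G(\frac k2)$. Gauss' formula for ${}_2F_1(-\frac12,-\frac12;t-\frac12;1)$ gives Watson's expansion \cite{Wa},
$$
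G(t)=t-\frac12+\sum_{j=1}^\infty\frac{\big((-\frac12)_j\big)^2}{j!\,(t+\frac12)_{j-1}},\qquad t>0,
$$
where $(\cdot)_j$ is the Pochhammer symbol. Every term is convex in $t$, hence so is $G$. Since $G(\frac k2+1)=(1+\frac1k)^2G(\frac k2)$, we infer that
$$
\frac{\widehat H_s}{H_s}-1\le s\Big(\Big(1+\frac1k\Big)^2-1\Big)=(\sstar-2)\Big(1+\frac1{n-2s}\Big).
$$
This is the desired bound, because $(q-2)(H_s+\lambda_R)=(\sstar-2)H_s$.
\QED

\section{The linearized problem and proof of Theorem \ref{T:nondeg}}\label{S:linear}

In \cite{MN,DGK} the derivative of the solution serves as a positive supersolution to the linearized equation. For $\lambda>0$ that derivative changes sign. We use the derivative of the function $U$ in (\ref{eq:Uh}) instead, and we write $\tau=U/h=v\circ I+c$.

By Lemma \ref{L:bound}, $v$ is bounded. The interior estimates and scaling then give $|x||\nabla v|\le C$, and therefore
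$$
|\nabla U|\le Ch\,\big(|y|^{-1}+|y-e|^{-1}\big).
$$
Since $k+1<n$, the function $\xi=-\partial_1U$ belongs to $\Ls$ and is the distributional derivative of $-U$. It is odd in $y_1$ by Theorem \ref{T:rigidity}, and nonnegative in $\Sigma_0$ by (\ref{eq:mono}). Differentiating (\ref{eq:U}), we find
\begin{equation}\label{eq:xi}
\Ds\xi=h^{p-1}F'(\tau)\,\xi+h^{p-1}g(\tau)\,|\partial_1h|\qquad\text{in }\Sigma_0,
\end{equation}
where $g\ge0$ is the function in Lemma \ref{L:shift}. We have $\xi\not\equiv0$, as $U$ is positive and tends to zero at infinity. At a zero of $\xi$ in $\Sigma_0$, the identity in (\ref{eq:min}) would give $\Ds\xi<0$, contrary to (\ref{eq:xi}). So $\xi>0$ in $\Sigma_0$.

Consider the quadratic form
$$
Q(\psi)=\|\psi\|_{\D}^2-\irn h^{p-1}F'(\tau)\psi^2\,dy .
$$
Since $F'(\tau)=f'(v\circ I)$, a change of variables gives
$$
Q(\K\f)=\|\f\|_{\D}^2+\irn\big(\lambda|x|^{-2s}-(q-1)|x|^{-bq}u^{q-2}\big)\f^2\,dx .
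$$
In particular, $Q$ is continuous on $\D$ by the Hardy inequality.

Let $\psi\in{\cal C}_0^\infty(\{y_1\ne0\})$ be odd in $y_1$, so that $\eta=\psi/\xi$ is even. We test (\ref{eq:xi}) with $\xi\eta^2$ and use the identity
$$
\big(\psi(y)-\psi(z)\big)^2-\big(\xi(y)-\xi(z)\big)\big((\xi\eta^2)(y)-(\xi\eta^2)(z)\big)=\xi(y)\xi(z)\big(\eta(y)-\eta(z)\big)^2 .
$$
We obtain
\begin{equation}\label{eq:Picone}
\begin{aligned}
Q(\psi)={}&2\int_{\Sigma_0}h^{p-1}g(\tau)|\partial_1h|\,\xi\eta^2\,dy\\
&+C_{n,s}\!\iint\limits_{\Sigma_0\times\Sigma_0}\!\xi(y)\xi(z)\big(\eta(y)-\eta(z)\big)^2\Big(\frac1{|y-z|^{n+2s}}-\frac1{|y-z^0|^{n+2s}}\Big)dy\,dz .
\end{aligned}
\end{equation}
Such functions $\psi$ are dense in the odd subspace of $\D$. Indeed, odd functions in ${\cal C}_0^\infty(\R^n)$ are dense in that subspace, and each of them is an $H^1$-limit of odd functions in ${\cal C}_0^\infty(\{y_1\ne0\})$. Both integrands in (\ref{eq:Picone}) are nonnegative. By Fatou's lemma, (\ref{eq:Picone}) holds with ``$\ge$'' for every odd $\psi\in\D$.

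Now let $\f$ solve (\ref{L}). As $u$ is radial, the part of $\f$ that is odd in $x_1$ solves (\ref{L}) too. Its Kelvin transform $\psi$ is odd and satisfies $Q(\psi)=0$. The second term in (\ref{eq:Picone}) forces $\eta$ to be constant. Moreover $v\not\equiv a$, because $h_0\notin\D$, so $g(\tau)>0$ on a nonempty open subset of $\Sigma_0$. The first term then forces $\eta=0$.

Hence $\f$ is even in $x_1$. The same applies to any direction, and $\f$ is radial.
\QED

\section{Isolated singularities and proof of Theorem \ref{T:local}}\label{S:local}

\noindent{\bf Proof of $i)$.}
By Lemma \ref{L:bound}, $v=|x|^ku\le M_0$ for $0<|x|\le\frac12$. We have to prove that
\begin{equation}\label{eq:osc}
v(r\omega)-v(r\tilde\omega)\le Cr\qquad\text{for }\omega,\tilde\omega\in\S^{n-1},
\end{equation}
and we may assume that $r$ is smaller than a constant depending only on $n,s,q,\lambda$.

Put $R=1/(2r)\ge2$. We define $h$ and $U$ as in (\ref{eq:Uh}), with $u$ replaced by $r^ku(r\,\cdot)$, and we enlarge $Z$ to
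$$
Z=\{0\}\cup\Big\{|y-e|\le\frac1{R-1}\Big\}.
$$
If $y\notin Z$, then $0<|I(y)|<R$. Thus $U$ is smooth and solves (\ref{eq:U}) outside $Z$, where it satisfies $U/h\le M_1:=M_0+c$. We also have $U\ge ch$ in $\R^n$. By (\ref{eq:h}),
$$
\min_Zh\ge\Big(\frac{R-1}2\Big)^k,\qquad \sup_{\Sigma_\rho}h\le\Big(\frac2\rho\Big)^k\quad\text{for }\rho>0 ;
$$
for the second bound, note that in $\Sigma_\rho$ both $|y|$ and $|y-e|$ exceed $\rho$, and one of them is at least $\frac12$. Consequently (\ref{eq:hyp}) holds with
$$
\rho_0=\rho:=\frac5{R-1}\Big(\frac{M_1}c\Big)^{1/k}\le Cr .
$$
We take $r$ so small that $\rho\le1$.

For $d>0$, Lemma \ref{L:planes} applies at the point $y=(\rho+d)e_1+\frac12e_n$. It gives
\begin{equation}\label{eq:ratio}
\frac{v(rI(y))+c}{v(rI(y^\rho))+c}\le\frac{h(y^\rho)}{h(y)}=\Big(1+\frac{4\rho d}{(d-\rho)^2+\frac14}\Big)^k\le1+C\rho .
\end{equation}
Next, for $t\in\R$ we have
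$$
I\big(te_1+\tfrac12e_n\big)=e_1\sin\vartheta-e_n\cos\vartheta,\qquad\vartheta=2\arctan2t .
$$
So $I(y)$ and $I(y^\rho)$ are unit vectors, and the difference of their angles $\vartheta$ takes every value in $(0,2\pi)$ as $d$ varies. Hence any pair $\omega\ne\tilde\omega$ is the image of such a pair under an orthogonal map $O$. We apply (\ref{eq:ratio}) to $u\circ O$ and obtain (\ref{eq:osc}).
\QED

\noindent{\bf Proof of $ii)$.}
We perturb the singular solution $a|x|^{-k}$, where $a=(H_s+\lambda)^{1/(q-2)}$. In the variables $(t,\omega)=(\log|x|,x/|x|)$ on the cylinder $\mathcal C=\R\times\S^{n-1}$, equation (\ref{eq:f}) becomes
$$
\mathcal Av=f(v),\qquad \mathcal Av:=|x|^{k+2s}\Ds(|x|^{-k}v).
$$
By (\ref{eq:symbol}), $\mathcal A(e^{\zeta t}Y)=\Theta_\ell(\zeta)e^{\zeta t}Y$. At points away from the support of $v$ we have $\mathcal Av=-\mathcal Jv$, where
$$
\mathcal Jv(t,\omega)=C_{n,s}\int_{\mathcal C}\frac{v(t',\omega')\,dt'd\omega'}{\big(2\cosh(t-t')-2\omega\cdot\omega'\big)^{k+2s}} .
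$$
Put $\gamma=f'(a)=H_s+(q-2)(H_s+\lambda)$. By (\ref{eq:values}), the assumption $\lambda_R<\lambda<\lambda_B$ means that $\Theta_1(1)<\gamma<\Theta_1(0)$. Hence $\Theta_1(\sigma)=\gamma$ for some $\sigma\in(0,1)$, and $\phi=e^{\sigma t}\omega_1$ solves $\mathcal A\phi=\gamma\phi$.

The holomorphic functions $\Theta_\ell-\gamma$ have countably many zeros in all. We can therefore fix $\beta$ with $\sigma<\beta<\min\{1,2\sigma\}$ such that none of these zeros has real part $\beta$. Note that $\beta<k+2s$. By Stirling's formula, $|\Theta_\ell(\beta+i\mu)|\to\infty$ as $\ell+|\mu|\to\infty$, so that
$$
\inf_{\ell\ge0,\ \mu\in\R}|\Theta_\ell(\beta+i\mu)-\gamma|>0 .
$$
Fix an integer $N>\frac n2+2$ and let $X=e^{\beta t}H^N(\mathcal C)$, with the natural norm. The Fourier transform in $t$ and the expansion in spherical harmonics provide a bounded operator $\mathcal G:X\to X$ such that $(\mathcal A-\gamma)\mathcal G$ is the identity.

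For small $\eps>0$ and $z\in X$ with $\|z\|_X\le\eps$, put $w=a+\eps\phi+z$. Since $|z|\le C\|z\|_Xe^{\beta t}$, we have $w\ge a/2$ for $t\le T_\eps$, where $T_\eps\to\infty$ as $\eps\to0$, and $T_\eps$ does not depend on $z$. Let $\chi(t)$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. We define
$$
\mathcal T(z)=\mathcal G\Big[\chi\cdot\big(f(w)-f(a)-\gamma(w-a)\big)+\chi\cdot\mathcal Jw_-\Big],\qquad w_-=\max\{-w,0\}.
$$

The first term in brackets is $\chi\,(\eps\phi+z)^2$ times a smooth function of $\eps\phi+z$. As $H^N(\mathcal C)$ is an algebra and $2\sigma>\beta$, it has norm $O(\eps^2)$ in $X$, and it depends on $z$ with Lipschitz constant $O(\eps)$.

In the second term, $w_-$ is supported in $\{t'\ge T_\eps\}$ and bounded by $C\eps e^{\beta t'}$. For $t\le1$ and $t'\ge T_\eps$, the kernel of $\mathcal J$ and its derivatives are $O(e^{(k+2s)(t-t')})$. Put $\kappa_\eps=e^{-(k+2s-\beta)T_\eps}$, which tends to zero with $\eps$. Then this term has norm $O(\eps\kappa_\eps)$ in $X$, and Lipschitz constant $O(\kappa_\eps)$.

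Thus, for small $\eps$, the map $\mathcal T$ is a contraction of the ball $\{\|z\|_X\le\eps\}$. Let $z$ be its fixed point and put $v=w+w_-\ge0$. Since $\mathcal Aa=H_sa=f(a)$, for $t<0$ we have
$$
\mathcal Av=f(a)+\gamma(w-a)+(\mathcal A-\gamma)z-\mathcal Jw_-=f(w)=f(v).
$$
The function $u=|x|^{-k}v$ belongs to $\Ls$, because $\beta-k<2s$. So it solves (\ref{P}) in $B_1\setminus\{0\}$. As $x\to0$,
$$
u(x)=|x|^{-k}\Big(a+\eps|x|^{\sigma}\frac{x_1}{|x|}+O(|x|^\beta)\Big).
$$
Since $\sigma<\beta<1$, estimate (\ref{eq:CGS}) fails for $u$.
\QED

\begin{Remark}
For $\lambda_R<\lambda<\lambda_B$, our results do not decide whether all solutions in $\R^n\setminus\{0\}$ are radial. By analogy with \cite{DEL}, one expects rigidity to persist as long as the radial solution of finite energy is linearly stable. Part $ii)$ of Theorem \ref{T:local} shows that no argument which also yields the local estimate (\ref{eq:CGS}) can work in this interval.
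\end{Remark}

\small
\begin{thebibliography}{99}

\bibitem{ADG} W. Ao, A. DelaTorre and M.d.M. Gonz\'alez, Symmetry and symmetry breaking for the fractional Caffarelli--Kohn--Nirenberg inequality, J. Funct. Anal. {\bf 282} (2022), 109438.

\bibitem{BL} H. Brezis and Y.Y. Li, Some nonlinear elliptic equations have only constant solutions, J. Partial Differential Equations {\bf 19} (2006), 208--217.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. {\bf 42} (1989), 271--297.

\bibitem{CJSX} L. Caffarelli, T. Jin, Y. Sire and J. Xiong, Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities, Arch. Ration. Mech. Anal. {\bf 213} (2014), 245--268.

\bibitem{CLL} W. Chen, C. Li and Y. Li, A direct method of moving planes for the fractional Laplacian, Adv. Math. {\bf 308} (2017), 404--437.

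\bibitem{DG} A. DelaTorre and M.d.M. Gonz\'alez, Isolated singularities for a semilinear equation for the fractional Laplacian arising in conformal geometry, Rev. Mat. Iberoam. {\bf 34} (2018), 1645--1678.

\bibitem{DGK} N. De Nitti, F. Glaudo and T. K\"onig, Non-degeneracy, stability and symmetry for the fractional Caffarelli--Kohn--Nirenberg inequality, arXiv:2403.02303.

\bibitem{DMPS} S. Dipierro, L. Montoro, I. Peral and B. Sciunzi, Qualitative properties of positive solutions to nonlocal critical problems involving the Hardy--Leray potential, Calc. Var. Partial Differential Equations {\bf 55} (2016), Art. 99.

\bibitem{DEL} J. Dolbeault, M.J. Esteban and M. Loss, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces, Invent. Math. {\bf 206} (2016), 397--440.

\bibitem{DJXY} X. Du, T. Jin, J. Xiong and H. Yang, Blow up limits of the fractional Laplacian and their applications to the fractional Nirenberg problem, Proc. Amer. Math. Soc. {\bf 151} (2023), 4693--4701.

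\bibitem{FW} M.M. Fall and T. Weth, Nonexistence results for a class of fractional elliptic boundary value problems, J. Funct. Anal. {\bf 263} (2012), 2205--2227.

\bibitem{FS} V. Felli and M. Schneider, Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type, J. Differential Equations {\bf 191} (2003), 121--142.

\bibitem{FLS} R.L. Frank, E.H. Lieb and R. Seiringer, Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators, J. Amer. Math. Soc. {\bf 21} (2008), 925--950.

\bibitem{GM} M. Gazzini and R. Musina, Hardy--Sobolev--Maz'ya inequalities: symmetry and breaking symmetry of extremal functions, Commun. Contemp. Math. {\bf 11} (2009), 993--1007.

\bibitem{He} I.W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, Comm. Math. Phys. {\bf 53} (1977), 285--294.

\bibitem{Ma} A. Mallick, Extremals for fractional order Hardy--Sobolev--Maz'ya inequality, Calc. Var. Partial Differential Equations {\bf 58} (2019), Art. 45.

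\bibitem{MN_SB} R. Musina and A.I. Nazarov, A tool for symmetry breaking and multiplicity in some nonlocal problems, Math. Methods Appl. Sci. {\bf 43} (2020), 9345--9357.

\bibitem{MN} R. Musina and A.I. Nazarov, Complete classification and nondegeneracy of minimizers for the fractional Hardy--Sobolev inequality, and applications, J. Differential Equations {\bf 280} (2021), 292--314.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. I, Duke Math. J. {\bf 139} (2007), 555--579.

\bibitem{Sil} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, Comm. Pure Appl. Math. {\bf 60} (2007), 67--112.

\bibitem{Wa} G.N. Watson, A note on Gamma functions, Edinburgh Math. Notes {\bf 42} (1959), 7--9.

\end{thebibliography}

\end{document}
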